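\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\Pol}{\mathsf P}
\newcommand{\sS}{\mathsf S}
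\newcommand{\sT}{\mathsf T}
\newcommand{\bu}{\mathbf u}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\Smu}{\mathcal S_{m,\mathbf u}}
\newcommand{\qASch}{\mathit{SchuR}^{\bullet}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\DST}{\operatorname{SST}^{\bullet}}

\begin{document}

\title[Dotted double SST bases and derived cyclotomic quotients]{Dotted double SST bases and derived cyclotomic quotients of affine $q$-Schur categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen, Song and Wang identified the cyclotomic quotient of their affine $q$-Schur category with the cyclotomic $q$-Schur algebra, by matching a basis of double semistandard diagrams with the cellular basis of Dipper, James and Mathas. We lift this theorem from the quotient to the affine category, and from algebras to derived categories. Over any commutative ring and in any level, we construct an explicit affine cellular basis of dotted double semistandard diagrams. Its cell ideals are generated by idempotents, and one of its cell quotients is the Dipper--James--Mathas basis. We deduce that the dg quotient by the cyclotomic relations is quasi-isomorphic to the cyclotomic $q$-Schur algebra, and we resolve the latter over the affine category by an explicit complex of the least possible length. We also compute the $K$-theory and Hochschild homology of the affine category.
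\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The goal}

Let $\kk$ be a nonzero commutative ring, $q\in\kk^*$, and $\bu=(u_1,\dots,u_\ell)\in\kk^\ell$. For $\kk=\Z[q,q^{-1}]$ or $\C(q)$, Shen, Song and Wang \cite{SSW25} defined an affine $q$-Schur category $\qASch$, whose morphisms are dotted webs with red strands. Once the red labels $\bu$ and the rank $m\ge1$ are fixed, its objects are the multicompositions $\mu=(\mu^{(0)},\dots,\mu^{(\ell)})$ of $m$. The cyclotomic quotient is defined by
\begin{equation}\label{eq:cyc}
1_\mu=0\qquad\text{whenever }\mu^{(0)}\neq\emptyset .
\end{equation}
Their main theorem \cite[\S5.6]{SSW25} concerns invertible $u_i$. It gives this quotient a basis indexed by pairs of semistandard tableaux (SST), and shows that a functor $\cG$ carries that basis to the cellular basis of the cyclotomic $q$-Schur algebra $\Smu$ of \cite{DJM98}.

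We strengthen the theorem in two ways. First, we extend the double SST basis across the kernel of $\cG$ to an affine cellular basis of the whole category. Second, we show that $\Smu$ is also the \emph{derived} quotient by \eqref{eq:cyc}; the isomorphism of \cite{SSW25} is the degree zero part of this statement.

To treat all ground rings at once, we use an algebraic model $\cA$ of the affine category in which the dots are not inverted. When all $u_i$ are units, we write $\hA$ for the version with inverted dots. For the rings of \cite{SSW25}, $\hA$ is the part of $\qASch$ of rank $m$ with red labels $\bu$ (Proposition~\ref{prop:compare}). We do not discuss presentations of $\hA$ over other rings. All results below hold for both $\cA$ and $\hA$.

\subsection{Dotted double SST bases}

Let $\Par^{1+\ell}(m)$ be the set of multipartitions $\la=(\la^{(0)},\dots,\la^{(\ell)})$ of $m$, with the dominance order. A semistandard tableau of shape $\la$ and type $\mu$ defines a chicken foot diagram from $\la$ to $\mu$. We allow the legs issuing from $\la^{(0)}$ to carry dot packets, whose lengths are bounded by the gaps in the Gelfand--Tsetlin pattern of the tableau. This gives a finite set $\DST(\la,\mu)$ of \emph{dotted} tableaux $\sT$, with morphisms $[\sT]:\la\to\mu$ and their reflections $[\sT]^*$. Put
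\[
R_\la=\bigotimes_{i\ge1}\kk[z_1,\dots,z_{n_i}]^{\mathfrak S_{n_i}},\qquad n_i=\la^{(0)}_i-\la^{(0)}_{i+1},
\]
with Laurent polynomials in the case of $\hA$. This ring is an explicit quotient of the ring of dots on $\la^{(0)}$; see \eqref{eq:chi}. Let $\mathsf B_\la$ be any lift of a $\kk$-basis of $R_\la$, with $\mathsf B_\la=\{1\}$ if $\la^{(0)}=\emptyset$.

\begin{alphatheorem}[Theorems \ref{thm:basis}, \ref{thm:G} and Proposition \ref{prop:laurent}]\label{thm:A}
Let $\kk$ be any commutative ring and $\ell\ge0$.
\begin{enumerate}
\item The space $\Hom(\mu,\nu)$ has the basis
\[
\big\{[\sS]\circ b\circ[\sT]^*\ \big|\ \la\in\Par^{1+\ell}(m),\ \sS\in\DST(\la,\nu),\ b\in\mathsf B_\la,\ \sT\in\DST(\la,\mu)\big\}.
\]
\item For every upward closed $U\subset\Par^{1+\ell}(m)$, the basis elements with $\la\in U$ span the ideal $J_U$ generated by $\{1_\la\mid\la\in U\}$. The path algebra is affine cellular, with cell algebras $R_\la$.
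\item If $\ell\ge1$, then $\cG$ sends the basis elements with $\la^{(0)}=\emptyset$ bijectively to the cellular basis of $\Smu$, and all the others to zero.
\end{enumerate}
\end{alphatheorem}

The basis restricts to any full subcategory. So it also gives explicit affine cellular bases for the affine $q$-Schur algebras $\widehat S_q(n,m)$ of \cite{Gre99} for all $n$, for the affine Hecke algebra of $GL_m$, and for the higher level affine Hecke algebras of \cite{MS21,Web20}.

\subsection{Derived cyclotomic quotients}

To impose $1_\mu=0$ in the derived sense, one freely adjoins an endomorphism $\epsilon_\mu$ of homological degree one with $d\epsilon_\mu=1_\mu$. The result is Drinfeld's dg quotient \cite{Dri04}. Its homology in degree zero is the ordinary quotient. In general there is higher homology as well, even for quotients of $\cA$ (Remark~\ref{rem:fail}). Let $A$ be the path algebra of $\cA$ or $\hA$.

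\begin{alphatheorem}[Theorems \ref{thm:derived} and \ref{thm:bar}]\label{thm:B}
Let $\kk$ be any nonzero commutative ring and $\ell\ge1$.
\begin{enumerate}
\item The functor $\cG$ induces a quasi-isomorphism from the dg quotient by \eqref{eq:cyc} to $\Smu$.
\item The functor $D(\Smu)\to D(A)$ is fully faithful. In particular $\Ext^*_{\Smu}(M,N)=\Ext^*_A(M,N)$ for all $\Smu$-modules $M$ and $N$.
\item The $A$-module $\Smu$ has an explicit projective resolution of length $m$, and no shorter one.
\end{enumerate}
The analogues of \textup{(1)} and \textup{(2)} hold for every quotient $A/J_U$, in every level $\ell\ge0$.
\end{alphatheorem}

For example, the sets $U=\{\la\mid\la_1^{(0)}>N\}$ give a family of quotients that runs from $\Smu$, for $N=0$, to $A$ itself, for $N=m$.

\begin{alphacorollary}[Corollary \ref{cor:sod}]
The category $\Perf(A)$ has a semiorthogonal decomposition with components $\Perf(R_\la)$, for $\la\in\Par^{1+\ell}(m)$. Hence
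\[
K_*(A)\cong\bigoplus_\la K_*(R_\la),\qquad HH_*(A)\cong\bigoplus_\la\Omega^*_{R_\la/\kk}.
\]
If $\kk$ has finite global dimension, then so does $A$.
\end{alphacorollary}

\subsection{Other works}

In level zero, affine cellular structures are known to exist through Kazhdan--Lusztig and canonical bases. See Koenig--Xi \cite{KX12} for the affine Hecke algebra, Nakajima \cite{Nak15} for quantum affine algebras, and Cui \cite{Cui16} for affine $q$-Schur algebras. Cui also obtains a stratification of the derived category for complex parameters that are not roots of unity. Mathas and Tubbenhauer \cite{MT24} construct affine cellular bases of weighted KLRW algebras, which over a field are related to completions of our algebras \cite{Web20}. Song and Wang \cite{SW26} treat cellular bases of the cyclotomic $q$-web algebras, and standard modules for affine $q$-webs over $\C$. Our proof uses no completions, geometry or canonical bases. We are not aware of an earlier basis of this explicit kind for the uncompleted algebras, even in level zero.

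Several ingredients come from elsewhere. In level zero, dotted tableaux are the partition overlaid patterns of \cite{RRV18}, which index the Chari--Loktev bases of Weyl modules for current algebras \cite{CL06}. The link between such modules and the $q$-Whittaker Cauchy identity appears in \cite{FKM19}. The passage from a triangular basis to homological statements follows the usual pattern of \cite{CPS96,Kle15,BS24}. Bar complexes of divided powers were used for Schur algebras in \cite{Tot97}. A different dg model, for cyclotomic Hecke algebras, is given in \cite{MV23}.

\subsection{The organization}

Section~\ref{sec:model} defines $\cA$. In Section~\ref{sec:web} we prove the basis theorem in level zero, by combining a linear independence argument over every field with a count of graded ranks. In Section~\ref{sec:schur} we add the red strands and prove Theorem~\ref{thm:A}. Section~\ref{sec:derived} contains the homological results.

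\section{An algebraic model of the affine $q$-Schur category}\label{sec:model}

In this section, we realize the affine $q$-Schur category by homomorphisms of permutation modules.

\subsection{Hecke algebras}

Put $t=q^{-2}$ and $\Pol=\kk[X_1,\dots,X_m]$. Let $\cH=\cH_m$ be the Hecke algebra of $\mathfrak S_m$, with basis $\{T_w\}$ and quadratic relation $(T_p-t)(T_p+1)=0$. Let $H=H_m=\Pol\otimes\cH=\cH\otimes\Pol$ be the algebra in which
\begin{equation}\label{eq:bernstein}
T_p\,g=g^{s_p}T_p+(t-1)X_{p+1}\frac{g-g^{s_p}}{X_{p+1}-X_p}\qquad(g\in\Pol).
\end{equation}
In particular $T_pX_pT_p=tX_{p+1}$. Inverting the central element $\delta=X_1\cdots X_m$ gives the affine Hecke algebra, and $T_p$ is the element $q^{-1}H_p$ of \cite{SSW25}. We grade $H$ by $\deg X_p=1$ and $\deg T_p=0$, and write $*$ for the anti-involution fixing these generators. Permutations act on sequences by permuting places.

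A composition $\la$ of $m$ cuts $\{1,\dots,m\}$ into consecutive \emph{blocks}; zero parts are ignored. It defines a Young subgroup $\mathfrak S_\la$, a subalgebra $\cH_\la$, the ring $\Sym_\la=\Pol^{\mathfrak S_\la}$, and the element $x_\la=\sum_{w\in\mathfrak S_\la}T_w$. For a left $\cH_\la$-module $M$, put
\[
\Inv_\la M=\{y\in M\mid T_py=ty\text{ for all }s_p\in\mathfrak S_\la\}.
\]
Since $H$ is free over $\cH_\la$, we have $\Inv_\la H=x_\la H$, and similarly on the right.

Let $D_\la$ be the set of permutations that increase on each block of $\la$. Let $\Mat_{\mu,\la}$ be the set of matrices $\alpha=(a_{ji})$ of nonnegative integers with row sums $\mu$ and column sums $\la$. Let $D_\alpha\subset D_\la$ consist of the permutations that send $a_{ji}$ elements of block $i$ of $\la$ into block $j$ of $\mu$, for all $i,j$. Put
\[
h_\alpha=\sum_{w\in D_\alpha}T_w .
\]
Reading $\alpha$ column by column gives a refinement $\la_\alpha$ of $\la$. Its block of size $a_{ji}$ is called the \emph{leg} $(j,i)$. We need the following standard form of the Mackey theorem.

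\begin{lemma}\label{lem:mackey}
For every left $\cH_\la$-module $M$,
\[
\Inv_\mu(\cH\otimes_{\cH_\la}M)=\bigoplus_{\alpha\in\Mat_{\mu,\la}}h_\alpha\otimes\Inv_{\la_\alpha}M .
\]
\end{lemma}

\begin{proof}
Write $y=\sum_{w\in D_\la}T_w\otimes y_w$, and let $s_p\in\mathfrak S_\mu$. For $w\in D_\la$, either $s_pw\in D_\la$, or $s_pw=ws_k$ with $s_k\in\mathfrak S_\la$. The equation $T_py=ty$ says that $y_w=y_{s_pw}$ in the first case and $T_ky_w=ty_w$ in the second. The sets $D_\alpha$ are the classes connected by moves of the first kind. The $s_k$ that occur for elements of $D_\alpha$ are the generators of $\mathfrak S_{\la_\alpha}$.
\end{proof}

For $s_p\in\mathfrak S_\mu$ and $g\in\Pol$, relation \eqref{eq:bernstein} gives
\[
(T_p-t)\,gx_\mu=(tX_p-X_{p+1})\frac{g-g^{s_p}}{X_{p+1}-X_p}\,x_\mu,
\]
which vanishes exactly when $g=g^{s_p}$. Applying Lemma~\ref{lem:mackey} to $Hx_\mu=\cH\otimes_{\cH_\mu}\Pol x_\mu$, we obtain
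\begin{equation}\label{eq:chicken}
x_\nu H\cap Hx_\mu=\bigoplus_{\alpha\in\Mat_{\nu,\mu}}h_\alpha\Sym_{\mu_\alpha}x_\mu .
\end{equation}
So the graded pieces of this space are free of finite rank and commute with base change.

\subsection{Definition of $\cA$}

We view a multicomposition $\mu=(\mu^{(0)},\dots,\mu^{(\ell)})$ as a composition in which the blocks of $\mu^{(c)}$ have \emph{colour} $c$. Let $\bc(\mu)=(c_1\le\dots\le c_m)$ list the colours of the positions $1,\dots,m$. Put
\[
f_c(X)=\prod_{c<s\le\ell}(X-u_s),\qquad \pi_\mu=\prod_{p=1}^mf_{c_p}(X_p),\qquad m_\mu=\pi_\mu x_\mu=x_\mu\pi_\mu .
\]

\begin{definition}
The objects of $\cA$ are the multicompositions $(\mu^{(0)},\dots,\mu^{(\ell)})$ of $m$ with positive parts. A morphism $\mu\to\nu$ is a map $\varphi:x_\mu H\to x_\nu H$ of right $H$-modules such that $\varphi(m_\mu H)\subset m_\nu H$. If all $u_i$ are units, we put $\hA=\cA[\delta^{-1}]$.
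\end{definition}

The element $\varphi(x_\mu)$ is right invariant under $\cH_\mu$, so it lies in $Hx_\mu$. Hence $\varphi$ is left multiplication by an element of $H$. The element $\pi_\mu$ commutes with $\cH_\mu$ and is not a zero divisor on either side. It follows that $m_\mu H=x_\mu H\cap\pi_\mu H$, and that $hm_\mu\in x_\nu H$ implies $hx_\mu\in x_\nu H$. Therefore $\varphi\mapsto\varphi(m_\mu)$ identifies
\begin{equation}\label{eq:hom}
\Hom_\cA(\mu,\nu)=m_\nu H\cap Hm_\mu .
\end{equation}
Composition through an object $\la$ becomes $(hm_\la)\circ(m_\la h')=hm_\la h'$. Thus $*$ is an anti-involution of $\cA$.

\subsection{Elementary morphisms}\label{ss:gens}

The following left multiplications, performed on the positions of the blocks concerned, are morphisms of $\cA$.
\begin{itemize}
\item The \emph{split} of a block $a+b$ into $(a,b)$ is multiplication by $1$. The \emph{merge} of two adjacent blocks $(a,b)$ of one colour is multiplication by $\sum_{w\in D_{(a,b)}}T_w$.
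\item The \emph{crossing} of two such blocks is multiplication by $T_w$, for the longest $w\in D_{(a,b)}$. It is invertible.
\item The \emph{dots} on $\mu$ are the elements of $\Sym_\mu$.
\item The \emph{traverse-up} changes the colour of a block from $c-1$ to $c$, and is multiplication by $1$. The \emph{traverse-down} goes back, and is multiplication by $\prod_p(X_p-u_c)$, taken over the block.
\end{itemize}
The anti-involution $*$ exchanges splits with merges and traverse-ups with traverse-downs. It sends crossings to crossings and fixes dots. By means of crossings, every object is isomorphic to the multipartition obtained by sorting its components.

\section{A basis for the affine $q$-web category}\label{sec:web}

In this section, we take $\ell=0$. Objects are then compositions, and $m_\mu=x_\mu$.

\subsection{Dotted semistandard tableaux}

Let $\la$ be a partition of $m$, let $\mu=(\mu_1,\dots,\mu_r)$, and let $T$ be a semistandard tableau of shape $\la$ and type $\mu$. Write $\la^j$ for the shape occupied by the entries $\le j$, and put
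\[
a_{ji}=\la^j_i-\la^{j-1}_i,\qquad b_{ji}=\la_i^{j-1}-\la^j_{i+1}\qquad(1\le j\le r,\ i\ge1).
\]
Both are nonnegative. The matrix $\alpha_T=(a_{ji})$ lies in $\Mat_{\mu,\la}$ and determines $T$.

\begin{definition}\label{def:dotted}
A \emph{dotted tableau} $\sT\in\DST(\la,\mu)$ consists of such a $T$ and a family of partitions $\eta_{ji}$, where $\eta_{ji}$ has at most $b_{ji}$ parts, each at most $a_{ji}$. We set
\[
g_\sT=\prod_{j,i}e_{\eta_{ji}}\big(\text{variables of the leg }(j,i)\big),\qquad h_\sT=h_{\alpha_T}\,g_\sT .
\]
Here $e_\eta=e_{\eta_1}e_{\eta_2}\cdots$ is a product of elementary symmetric polynomials.
\end{definition}

Attach a variable $z_k$ to column $k$ of $\la$. Let $R_\la\subset\kk[z_1,\dots,z_{\la_1}]$ be the ring of polynomials that are symmetric in the columns of each given height. Define
\begin{equation}\label{eq:chi}
\chi_\la:\Sym_\la\longrightarrow R_\la,\qquad(\text{variables of block }i)\longmapsto(t^{1-i}z_1,\dots,t^{1-i}z_{\la_i}).
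\end{equation}
Let $B_\la\subset\Sym_\la$ be the polynomial ring generated by the elements $e_n(\text{block }i)$ with $1\le n\le\la_i-\la_{i+1}$. Up to a power of $t$, the image of such an element is
\[
e_n(Z_i)+\sum_{s\ge1}e_{n-s}(Z_i)\,e_s(Z_{>i}),
\]
where $Z_i$ and $Z_{>i}$ are the variables of the columns of height $i$ and of height $>i$. This is a triangular change of generators, so $\chi_\la$ restricts to an isomorphism $B_\la\cong R_\la$.

\begin{theorem}\label{thm:web}
Let $\mu,\nu$ be compositions of $m$. The elements
\begin{equation}\label{eq:webbasis}
h_\sS\,b\,x_\la\,h_\sT^*,
\end{equation}
for $\la$ a partition of $m$, $\sS\in\DST(\la,\nu)$, $\sT\in\DST(\la,\mu)$, and $b$ a monomial in the generators of $B_\la$, form a basis of $x_\nu H\cap Hx_\mu$.
\end{theorem}

By \eqref{eq:chicken}, these elements do lie in $x_\nu H\cap Hx_\mu$. The degree zero part of the theorem is the usual semistandard basis of $x_\nu\cH\cap\cH x_\mu$. The proof occupies the rest of this section.

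\begin{example}
For $\mu=\nu=(1,1)$, we obtain the following basis of $H_2$:
\[
X_2^{\varepsilon}\,e_1^ie_2^j\,(1+T_1)\,X_2^{\varepsilon'}\quad(\varepsilon,\varepsilon'\in\{0,1\},\ i,j\ge0),\qquad X_2^k\quad(k\ge0).
\]
For instance, $X_1=e_1(1+T_1)-X_2(1+T_1)-(1+T_1)X_2+tX_2$.
\end{example}

\subsection{Graded ranks}

\begin{lemma}\label{lem:count}
In each degree, the elements \eqref{eq:webbasis} are equal in number to the rank of $x_\nu H\cap Hx_\mu$.
\end{lemma}

\begin{proof}
Let $\zeta$ record the degree, and put $(\zeta)_n=(1-\zeta)\cdots(1-\zeta^n)$. By \eqref{eq:chicken}, the graded rank is $\sum_\alpha\prod_{j,i}(\zeta)_{a_{ji}}^{-1}$. By Euler's identity, this is the coefficient of $\xi^\nu\theta^\mu$ in $\prod_{i,j}\prod_{n\ge0}(1-\zeta^n\xi_j\theta_i)^{-1}$.

We now use Macdonald polynomials with parameters $(\zeta,0)$. The tableau formula and the Cauchy identity \cite[VI, (7.13$'$) and (4.13)]{Mac95}, with coefficients evaluated by \cite[VI, (6.19) and (6.24)]{Mac95}, read
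\begin{gather*}
P_\la(\xi;\zeta,0)=\sum_T\xi^T\prod_{j,i}\frac{(\zeta)_{a_{ji}+b_{ji}}}{(\zeta)_{a_{ji}}(\zeta)_{b_{ji}}},\\
\sum_\la\frac{P_\la(\xi;\zeta,0)\,P_\la(\theta;\zeta,0)}{\prod_i(\zeta)_{\la_i-\la_{i+1}}}=\prod_{i,j}\prod_{n\ge0}\frac1{1-\zeta^n\xi_j\theta_i}.
\end{gather*}
Each Gaussian coefficient counts the choices of $\eta_{ji}$ by size, and $\prod_i(\zeta)_{\la_i-\la_{i+1}}^{-1}$ is the graded rank of $B_\la$. Comparing coefficients proves the lemma.
\end{proof}

\subsection{Generic modules}

In this subsection $\kk$ is a field, and $t\in\kk^*$ is arbitrary. Fix a partition $\la$ with conjugate $\la'$, and let $K=\kk(z_1,\dots,z_{\la_1})$. Let $\Pol\cH_{\la'}$ act on $K$ so that each $T_p\in\cH_{\la'}$ acts by $-1$, and the variables of block $k$ act by $z_k,t^{-1}z_k,t^{-2}z_k,\dots$. Put
\[
N=N_\la=H\otimes_{\Pol\cH_{\la'}}K .
\]
Let $N^\vee$ be the $K$-linear dual of $N$, with $H$ acting through $*$.

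A \emph{reading} is a list of the boxes of $\la$ in which the boxes of each column appear from top to bottom. The \emph{row word} of a reading is the sequence of row indices of its boxes.

\begin{lemma}\label{lem:generic}
\begin{enumerate}
\item The module $N$ is a direct sum of lines $N_\ba$ indexed by the readings. If the $p$th box of $\ba$ is in row $i$ and column $k$, then $X_p$ acts on $N_\ba$ by $t^{1-i}z_k$.
\item If the boxes $p$ and $p+1$ of $\ba$ are in one column, then $T_p$ preserves $N_\ba$. Otherwise $T_p$ maps $N_\ba$ into $N_\ba\oplus N_{s_p\ba}$, with nonzero second component.
\item We have $N\cong N^\vee$.
\item For a partition $\kappa$, we have $x_\kappa N=0$ unless $\kappa\unlhd\la$. The space $x_\la N$ is a line $Kv$. The component of $v$ in $N_\ba$ is nonzero exactly when the row word of $\ba$ is weakly increasing. In particular $gv=\chi_\la(g)v$ for $g\in\Sym_\la$.
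\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ring $\Pol$ acts triangularly on the basis $\{T_w\otimes1\mid w\in D_{\la'}\}$, with the stated characters. They are distinct, since the character of a reading determines its sequence of columns.

(2) The element $T_p$ commutes with $\Pol^{s_p}$, which gives both containments. If $T_p$ preserves $N_\ba$, it acts there by a scalar $\tau\in\{t,-1\}$, and then $\tau^2X_p=tX_{p+1}$ on $N_\ba$. This is impossible for two different columns.

(3) Any two readings are joined by exchanges of adjacent boxes in different columns. So $N$ is simple by (1) and (2). Let $\ba_0$ be the column-by-column reading. By (2), the projection onto $N_{\ba_0}=1\otimes K$ commutes with $\Pol\cH_{\la'}$. Frobenius reciprocity therefore gives a nonzero map $N\to N^\vee$, which must be an isomorphism.

(4) The space $x_\kappa N$ is spanned by the vectors $x_\kappa T_d\otimes1=h_\alpha x_{\la'_\alpha}\otimes1$, where $\alpha\in\Mat_{\kappa,\la'}$ and $d$ is the shortest element of $D_\alpha$. Such a vector is zero unless all entries of $\alpha$ are $0$ or $1$. A matrix of this kind exists only if $\kappa\unlhd\la$, and is unique if $\kappa=\la$. Hence $\dim x_\la N\le1$.

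The readings with weakly increasing row word form a single free $\mathfrak S_\la$-orbit, and by (2) their lines span an $\cH_\la$-submodule. Let $\ba$ be one of these readings, and let $w_\la$ be the longest element of $\mathfrak S_\la$. By (2), $x_\la N_\ba$ has a nonzero component in $N_{w_\la\ba}$, because only the term $T_{w_\la}$ contributes to it. The remaining claims follow.
\end{proof}

The next proposition explains the bounds in Definition~\ref{def:dotted}.

\begin{proposition}\label{prop:indep}
For each $\mu$, the vectors $h_\sT v$, for $\sT\in\DST(\la,\mu)$, are linearly independent over $K$.
\end{proposition}

\begin{proof}
Fix an undotted tableau $T$, and let $w_T$ be the longest element of $D_{\alpha_T}$. It takes the weakly increasing row word to a word $\rho_T$ with $l(w_T)$ inversions. In block $j$ of $\mu$, this word is weakly decreasing and has $a_{ji}$ letters $i$.

By Lemma~\ref{lem:generic}(2), each $T_p$ raises the number of inversions of a row word by at most one. Suppose that $\sT$ has underlying tableau $T$, and that $h_\sT v$ has a nonzero component at a reading $\bb$ whose row word has at least $l(w_T)$ inversions. Then only $T_{w_T}$ contributes to that component, and each factor in a reduced expression must exchange two boxes. Hence the row word of $\bb$ is $\rho_T$.

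Conversely, let $\bb$ be any reading with row word $\rho_T$. The list $\ba=w_T^{-1}\bb$ has weakly increasing row word, so it is a reading. Both lists order each column in the same way. So a reduced expression for $w_T$ never exchanges two boxes of one column. By Lemma~\ref{lem:generic}(2) and (4), the component of $h_\sT v$ at $\bb$ is $g_\sT(\ba)\,n_\bb$. Here $g_\sT(\ba)$ is the eigenvalue of $g_\sT$ on $N_\ba$, and $n_\bb\ne0$ does not depend on the dots.

In a linear relation among the $h_\sT v$, choose an underlying tableau $T$ that occurs with $l(w_T)$ maximal, and take the components with row word $\rho_T$. Different tableaux have different words $\rho_T$. So it suffices to prove that, for fixed $T$, the functions $\bb\mapsto g_\sT(w_T^{-1}\bb)$ are linearly independent.

Consider the families of sets $C^j_i$, for $0\le j\le r$ and $i\ge1$, such that
\[
C^r_i=\{1,\dots,\la_i\},\qquad|C_i^j|=\la_i^j,\qquad C^j_{i+1}\subset C^{j-1}_i\subset C^j_i .
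\]
Put $E_{ji}=C_i^j\setminus C_i^{j-1}$. Given a family, list the boxes $(i,k)$ with $k\in E_{ji}$, in order of increasing $j$ and then of decreasing $i$. The inclusions $C^j_{i+1}\subset C_i^{j-1}$ show that this is a reading, and its row word is $\rho_T$. On this reading, the function attached to $\sT$ takes the value
\begin{equation}\label{eq:eval}
\prod_{j,i}e_{\eta_{ji}}\big(t^{1-i}z_k\mid k\in E_{ji}\big).
\end{equation}
The families can be built in stages $j=r,r-1,\dots,1$. At stage $j$ one chooses, independently for each $i$, an arbitrary $a_{ji}$-element subset $E_{ji}$ of $C^j_i\setminus C^j_{i+1}$. The latter set has $a_{ji}+b_{ji}$ elements.

Now let $y_1,\dots,y_{a+b}\in K$ be distinct. A symmetric polynomial in $a$ variables, of degree at most $b$ in each, is determined by its values on the $a$-element subsets of $\{y_1,\dots,y_{a+b}\}$. Indeed, after multiplication by the Vandermonde determinant, the evaluation map becomes the $a$th exterior power of the invertible matrix $(y_k^n)_{0\le n<a+b}$. Hence, whatever was chosen at the stages $r,\dots,j+1$, the products $\prod_ie_{\eta_{ji}}$ are linearly independent as functions of the choice at stage $j$.

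Apply this to a linear relation among the functions \eqref{eq:eval}, first with $j=1$. The relation splits into relations among the products of the factors with $j\ge2$. Continuing with $j=2,\dots,r$ shows that all coefficients vanish.
\end{proof}

\subsection{Proof of Theorem \ref{thm:web}}

By \eqref{eq:chicken} and Lemma~\ref{lem:count}, we must show in each degree that a square matrix over $\kk$ is invertible. This can be checked over the residue fields. So we may assume that $\kk$ is a field, and it suffices to prove linear independence.

Suppose there is a nontrivial relation, and let $\la$ be minimal among the shapes that occur in it. By Lemma~\ref{lem:generic}(4), the terms of every other shape act as zero on $N_\la$. The element $x_\la$ acts on $N_\la$ by $n\mapsto\phi(n)v$, where $\phi$ spans $x_\la N_\la^\vee$. So \eqref{eq:webbasis} acts by
\[
n\longmapsto\chi_\la(b)\,(h_\sT\phi)(n)\;h_\sS v .
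\]
By Proposition~\ref{prop:indep} and Lemma~\ref{lem:generic}(3), each of the families $\{h_\sS v\}$ and $\{h_\sT\phi\}$ is linearly independent over $K$. The scalars $\chi_\la(b)\in K$ are linearly independent over $\kk$. Hence all coefficients of shape $\la$ vanish, a contradiction. \qed

\section{A basis for the affine $q$-Schur category}\label{sec:schur}

In this section, $\ell$ is arbitrary. We reduce to level zero by decomposing $H$ as an $\cH$-bimodule.

\subsection{A triangular decomposition}

Set $u_s=0$ for $s\le0$. Then $f_c$ is defined for every integer $c\le\ell$, and is monic of degree $\ell-c$. For a weakly increasing $\bc\in(\Z_{\le\ell})^m$, put $\pi_\bc=\prod_pf_{c_p}(X_p)$. Write an arbitrary $\bc\in(\Z_{\le\ell})^m$ as $w\bc^+$, with $\bc^+$ weakly increasing and $w$ as short as possible, and put
\[
\Pi_\bc=T_w\,\pi_{\bc^+}.
\]
If $c_p>c_{p+1}$, then $\Pi_\bc=T_p\Pi_{s_p\bc}$. We compare sequences entry by entry.

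\begin{lemma}\label{lem:Pi}
The elements $\Pi_\bc$ form a basis of the right $\cH$-module $H$. For every weakly increasing $\bd$, we have $\pi_\bd H=\bigoplus_{\bc\le\bd}\Pi_\bc\cH$.
\end{lemma}

\begin{proof}
Call a monomial \emph{lower} than $X^\gamma$ if it has smaller degree, or if it has the same degree and its sorted exponent is strictly dominated by the sorted $\gamma$. By \eqref{eq:bernstein}, the right $\cH$-span of the lower monomials is stable under left multiplication by $\cH$. Modulo this span, $T_pX^\gamma\equiv X^{s_p\gamma}\,tT_p^{-1}$ whenever $\gamma_p>\gamma_{p+1}$. By induction, $\Pi_\bc$ is $\prod_pX_p^{\ell-c_p}$ times a unit of $\cH$, modulo lower terms. This proves the first claim.

We next show, by induction on $l(w)$, that $\Pi_\bc\in\pi_\bd H$ if $\bc\le\bd$. If $\bc$ is weakly increasing, then $\pi_\bd$ divides $\pi_\bc$. Otherwise choose $p$ with $c_p>c_{p+1}$, and put $d'_k=\max(c_1,\dots,c_k)$. Then $\bd'\le\bd$, $d'_p=d'_{p+1}$ and $s_p\bc\le\bd'$. Therefore
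\[
\Pi_\bc=T_p\Pi_{s_p\bc}\in T_p\pi_{\bd'}H=\pi_{\bd'}H\subset\pi_\bd H .
\]
Finally, the elements of degree at most $n$ in $\bigoplus_{\bc\le\bd}\Pi_\bc\cH$ and in $\pi_\bd H$ form free $\kk$-modules of the same finite rank. The first is contained in the second and is a direct summand of $H$. So they are equal.
\end{proof}

Let $\cH_\bc$ be the Hecke algebra of the stabilizer of $\bc$. By the lemma, there are isomorphisms of $\cH$-bimodules
\begin{equation}\label{eq:fine}
H=\bigoplus_{\bc\text{ weakly increasing}}\cH\pi_\bc\cH,\qquad\cH\pi_\bc\cH\cong\cH\otimes_{\cH_\bc}\cH .
\end{equation}
For a composition $a=(a_0,\dots,a_\ell)$ of $m$, put
\[
\bc_a=(0^{a_0},\dots,\ell^{a_\ell}),\qquad\pi_a=\pi_{\bc_a},\qquad L_a=H_{a_0}\otimes\cH_{a_1}\otimes\dots\otimes\cH_{a_\ell}\subset H .
\]
The element $\pi_a$ commutes with $L_a$. For an object $\nu$, call $\alpha\in\Mat_{\nu,a}$ \emph{admissible} if its entry $(j,c)$ is zero whenever block $j$ of $\nu$ has colour less than $c$.

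\begin{proposition}\label{prop:triangular}
For all objects $\mu$ and $\nu$,
\[
m_\nu H\cap Hm_\mu=\bigoplus_a\bigoplus_{\alpha,\beta}h_\alpha\,\pi_a\,\big(x_{a_\alpha}L_a\cap L_ax_{a_\beta}\big)\,h_\beta^*,
\]
where $\alpha\in\Mat_{\nu,a}$ and $\beta\in\Mat_{\mu,a}$ are admissible. Each summand is an isomorphic image of the intersection in parentheses.
\end{proposition}

\begin{proof}
Group the terms of \eqref{eq:fine} according to $\max(\bc,0)$. The group with $\max(\bc,0)=\bc_a$ involves the elements $\pi_\bc=\pi_aX^\gamma$, where $\gamma$ is a partition with at most $a_0$ parts. Comparing with \eqref{eq:fine} for $H_{a_0}$ in level zero, we get
\[
H\cong\bigoplus_a\cH\otimes_{\cH_a}\pi_aL_a\otimes_{\cH_a}\cH=\bigoplus_a\bigoplus_{w,w'\in D_a}T_w\,\pi_aL_a\,T_{w'}^* .
\]
For $w\in D_a$, the space $T_w\pi_aL_a\cH$ is the sum of the $\Pi_\bc\cH$ with $\max(\bc,0)=w\bc_a$. By Lemma~\ref{lem:Pi}, $\pi_\nu H$ is thus the sum of the terms with $w\bc_a\le\bc(\nu)$. This condition says that $w\in D_\alpha$ for an admissible $\alpha$. Applying $*$ describes $H\pi_\mu$ in the same way.

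It remains to take the invariants under $\cH_\nu$ on the left and $\cH_\mu$ on the right. Lemma~\ref{lem:mackey}, applied on both sides, gives the formula.
\end{proof}

\subsection{The dotted double SST basis}

Let $\la\in\Par^{1+\ell}(m)$, and let $\mu$ be an object with blocks numbered $1,\dots,r$. As in \cite{DJM98}, a semistandard tableau of shape $\la$ and type $\mu$ is a tuple $T=(T^{(0)},\dots,T^{(\ell)})$ of ordinary semistandard tableaux, of total content $\mu$, such that the entries of $T^{(c)}$ are blocks of colour at least $c$. Placing the matrices of its components side by side gives $\alpha_T\in\Mat_{\mu,\la}$.

A \emph{dotted tableau} $\sT\in\DST(\la,\mu)$ is such a $T$ with dots on $T^{(0)}$, as in Definition~\ref{def:dotted}, and no dots on the other components. We again put $h_\sT=h_{\alpha_T}g_\sT$.

Left multiplication by $h_\sT$ is a morphism $[\sT]:\la\to\mu$. It is the following composite of elementary morphisms: split $\la$ into legs, apply the dots $g_\sT$, move the legs along straight lines by crossings and traverse-ups, and merge them into $\mu$. Under \eqref{eq:hom} we have
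\begin{equation}\label{eq:C}
[\sS]\circ b\circ[\sT]^*=h_\sS\,b\,m_\la\,h_\sT^*\qquad(b\in\Sym_\la).
\end{equation}

We use the dominance order of \cite{DJM98}. Thus $\la\unrhd\kappa$ means that every partial sum $\sum_{s<c}|\la^{(s)}|+\sum_{i\le k}\la_i^{(c)}$ is at least the corresponding sum for $\kappa$. For multipartitions $\la$ and $\kappa$,
\begin{equation}\label{eq:tri}
\DST(\la,\kappa)=\emptyset\text{ unless }\la\unrhd\kappa,\qquad\DST(\la,\la)=\{\sT^\la\},\qquad[\sT^\la]=1_\la .
\end{equation}
Without dots this is standard. The unique tableau of shape and type $\la$ admits no dots, because $a_{ji}=0$ for $j\ne i$ and $b_{ii}=0$.

We write $B_\la$, $R_\la$ and $\chi_\la$ for the data attached to $\la^{(0)}$ in Section~\ref{sec:web}. For an upward closed set $U\subset\Par^{1+\ell}(m)$, let $J_U$ be the ideal generated by the $1_\la$ with $\la\in U$. The notations $J_{\unrhd\la}$ and $J_{\rhd\la}$ have the evident meaning.

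\begin{theorem}\label{thm:basis}
For each $\la$, let $\mathsf B_\la\subset\Sym_{\la^{(0)}}$ be a set that $\chi_\la$ maps bijectively onto a $\kk$-basis of $R_\la$.
\begin{enumerate}
\item The elements $[\sS]\circ b\circ[\sT]^*$, for $\la\in\Par^{1+\ell}(m)$, $\sS\in\DST(\la,\nu)$, $b\in\mathsf B_\la$ and $\sT\in\DST(\la,\mu)$, form a basis of $\Hom_\cA(\mu,\nu)$.
\item For every upward closed $U$, those with $\la\in U$ span $J_U$.
\item There is a ring isomorphism $\End_\cA(\la)/J_{\rhd\la}\cong R_\la$ that sends $g\in\Sym_{\la^{(0)}}$ to $\chi_\la(g)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume first that each $\mathsf B_\la$ is the monomial basis of $B_\la$.

(1) The intersection $x_{a_\alpha}L_a\cap L_ax_{a_\beta}$ in Proposition~\ref{prop:triangular} is a tensor product over the colours. Apply Theorem~\ref{thm:web} in colour $0$, and its degree zero part in the other colours. Since lengths add in the factorization $D_\la=D_a\cdot\prod_cD_{\la^{(c)}}$, we have
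\[
h_\alpha\,\big(h_{\sS^{(0)}}\otimes\dots\otimes h_{\sS^{(\ell)}}\big)=h_\sS .
\]
Admissibility of $\alpha$ is the condition on the colours of the entries of $\sS$. The same holds for $\beta$ and $\sT$, and $\pi_ax_\la=m_\la$. So the resulting basis consists of the elements \eqref{eq:C}.

(2) Basis elements of shape $\la$ factor through $\la$. Conversely, we show by downward induction on $\la$ that every morphism through $\la$ is a combination of basis elements of shapes $\unrhd\la$. Expand the morphisms into and out of $\la$ by (1). By \eqref{eq:tri}, only shapes $\kappa\unrhd\la$ occur. A product of two terms in which some $\kappa\rhd\la$ occurs factors through $\kappa$, and the inductive hypothesis applies. The other products have the form $[\sS]\circ bb'\circ[\sT]^*$, with $bb'\in B_\la$.

(3) By (1), (2) and \eqref{eq:tri}, the ring $B_\la\cong R_\la$ maps isomorphically onto $\End_\cA(\la)/J_{\rhd\la}$. So each $g\in\Sym_{\la^{(0)}}$ is congruent to a unique $b\in B_\la$, and we need $\chi_\la(g)=\chi_\la(b)$.

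Suppose that $\ell=0$. By base change we may assume that $\kk=\Z[q,q^{-1}]$. Form $N_\la$ over the fraction field. Endomorphisms of $\la$ act on the line $x_\la N_\la$, and those in $J_{\rhd\la}$ act as zero by Lemma~\ref{lem:generic}(4). This gives the equality. For general $\ell$, append the identity of $(\la^{(1)},\dots,\la^{(\ell)})$ on the right. This operation sends $J_{\rhd\la^{(0)}}$ into $J_{\rhd\la}$, so the claim follows from level zero.

Finally, by (2) and (3), any other choice of $\mathsf B_\la$ gives a basis of the same layer $J_{\unrhd\la}/J_{\rhd\la}$. Hence (1) and (2) hold for every choice.
\end{proof}

The anti-involution $*$ exchanges $\sS$ and $\sT$, and each layer $J_{\unrhd\la}/J_{\rhd\la}$ is a space of square matrices over $R_\la$. So the path algebra is affine cellular in the sense of \cite{KX12}.

\subsection{The functor $\cG$}

Let $\ell\ge1$. The cyclotomic Hecke algebra is $\overline H=H/(f_0(X_1))$. The cyclotomic $q$-Schur algebra is
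\[
\Smu=\End_{\overline H}\Big(\bigoplus_{\mu^{(0)}=\emptyset}M^\mu\Big),\qquad M^\mu=m_\mu\overline H .
\]
If $\mu^{(0)}\ne\emptyset$, then $f_0(X_1)$ divides $\pi_\mu$, and so $M^\mu=0$. A morphism of $\cA$ that is left multiplication by $h$ induces left multiplication by $h$ on the modules $M^\mu$. This defines the functor $\cG$.

We use the semistandard basis theorem \cite[Theorem 6.6]{DJM98}. In our notation it says that $\Hom_{\overline H}(M^\mu,M^\nu)$ has a basis consisting of the maps
\[
\phi_{ST}:m_\mu\longmapsto h_{\alpha_S}\,m_\la\,h_{\alpha_T}^*,
\]
where $\la^{(0)}=\emptyset$, and $S$ and $T$ are semistandard of shape $\la$ and of types $\nu$ and $\mu$. Put $U_0=\{\la\mid\la^{(0)}\ne\emptyset\}$ and $J=J_{U_0}$. The set $U_0$ is upward closed, and $J$ is the ideal defined by \eqref{eq:cyc}.

\begin{theorem}\label{thm:G}
If $\la^{(0)}=\emptyset$, then $\cG([S]\circ[T]^*)=\phi_{ST}$. All basis elements with $\la^{(0)}\neq\emptyset$ are sent to zero. In particular, $\cG$ is full and its kernel is $J$.
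\end{theorem}

\begin{proof}
The first two claims follow from \eqref{eq:C}. The last follows from these and Theorem~\ref{thm:basis}.
\end{proof}

\subsection{Inverting the dots}

In this subsection all $u_i$ are units. Then $\delta$ is invertible in $\overline H$, so $\cG$ extends to $\hA$. Let $\widehat R_\la$ be the Laurent version of $R_\la$. Formula \eqref{eq:chi} extends to Laurent polynomials.

\begin{proposition}\label{prop:laurent}
Theorems~\ref{thm:basis} and \ref{thm:G} hold for $\hA$, with the same dotted tableaux, with $\widehat R_\la$ in place of $R_\la$, and with Laurent dots allowed in $\mathsf B_\la$.
\end{proposition}

\begin{proof}
Localization is exact. So it suffices to show that inverting $\delta$ in $\End_\cA(\la)/J_{\rhd\la}=R_\la$ yields $\widehat R_\la$. Write $\delta=\delta_0\delta_+$, where $\delta_0$ is the product of the variables of colour $0$. Up to a power of $t$, the element $\chi_\la(\delta_0)$ is a monomial in which every $z_k$ occurs. Inverting it yields $\widehat R_\la$.

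We claim that $\delta_+$ is already a unit. Let $\la^+$ be $\la$ with $\la^{(0)}$ removed; we may assume that it is nonempty. By Theorem~\ref{thm:G}, there is an endomorphism $\varphi$ of $\la^+$ with $\delta_+\varphi-1\in J$. Append the identity of $\la^{(0)}$ on the left. Then $\delta_+\varphi-1$ lies in $J_U$ for $U=\{\kappa\mid|\kappa^{(0)}|>|\la^{(0)}|\}$. As $\la\notin U$, Theorem~\ref{thm:basis}(2) and \eqref{eq:tri} show that it lies in $J_{\rhd\la}$.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $\kk=\Z[q,q^{-1}]$ or $\C(q)$. Then $\hA$ is isomorphic to the full subcategory of $\qASch$ on the objects of rank $m$ with red labels $\bu$. Up to powers of $q$, the isomorphism matches the generators of the same name, and matches $e_n$ with the elementary dot $\omega_n$.
\end{proposition}

\begin{proof}
By \cite[\S\S3.5 and 4.3]{SSW25}, this subcategory acts faithfully on the rings $\Sym_\mu[\delta^{-1}]$. Up to powers of $q$, its generators act by the operators of \S\ref{ss:gens} in the polynomial representation $\Pol[\delta^{-1}]x_{(m)}$; the thick dot is the product of the variables of a block. By \eqref{eq:bernstein},
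\[
\sum_{w\in D_{(n,a-n)}}T_w\,X_1\cdots X_n\,x_{(a)}=e_n(X_1,\dots,X_a)\,x_{(a)} .
\]
So $\omega_n$ acts by $e_n$ up to a power of $q$, and all dots lie in the image.

The category $\hA$ acts on the same spaces, by restriction to $\Sym_\mu[\delta^{-1}]x_{(m)}\subset x_\mu H[\delta^{-1}]$. This action is faithful. Indeed, if multiplication by $h$ acts as zero, then $hx_\mu$ kills the polynomial representation of $H$, which is faithful. By Theorem~\ref{thm:basis}, $\hA$ is generated by the elementary morphisms and $\delta^{-1}$. Hence the two categories have the same image.
\end{proof}

Thus, up to powers of $q$, each $[\sT]$ is an elementary ribbon diagram in the sense of \cite{SSW25}, and the elements with $\la^{(0)}=\emptyset$ are the double SST diagrams of that paper.

\section{Derived cyclotomic quotients}\label{sec:derived}

In this section, we prove Theorem~\ref{thm:B} and its corollary. We let $A$ be the path algebra of $\cA$ or of $\hA$. In the second case, $R_\la$ stands for $\widehat R_\la$. Modules are right modules, that is, contravariant functors, and $P(\nu)=\Hom(-,\nu)$.

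\subsection{Standard modules}

For $\la\in\Par^{1+\ell}(m)$, put $\Delta(\la)=P(\la)/P(\la)J_{\rhd\la}$. By Theorem~\ref{thm:basis} and Proposition~\ref{prop:laurent}, its value at $\mu$ is a free $R_\la$-module with basis $\{[\sT]^*\mid\sT\in\DST(\la,\mu)\}$. Let $\Delta'(\la)$ be the corresponding left module. By the same results, composition gives an isomorphism
\begin{equation}\label{eq:layer}
\Delta'(\la)\otimes_{R_\la}\Delta(\la)\cong J_{U\cup\{\la\}}/J_U
\end{equation}
whenever $\la\notin U$ and both $U$ and $U\cup\{\la\}$ are upward closed.

\begin{lemma}\label{lem:res}
\begin{enumerate}
\item The module $\Delta(\la)$ has a finite resolution with $P(\la)$ in degree zero, and with finite sums of modules $P(\kappa)$, $\kappa\rhd\la$, in positive degrees.
\item The module $P(\nu)J_U$ has a finite resolution by finite sums of modules $P(\kappa)$ with $\kappa\in U$.
\end{enumerate}
\end{lemma}

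\begin{proof}
By \eqref{eq:layer}, $P(\nu)J_U$ has a finite filtration with one factor $\Delta(\kappa)$ for each $\kappa\in U$ and each element of $\DST(\kappa,\nu)$. By the horseshoe lemma, (1) for all elements of $U$ implies (2) for $U$. In turn, (2) for $U=\{\kappa\mid\kappa\rhd\la\}$ implies (1) for $\la$. Both statements follow by downward induction.
\end{proof}

\subsection{The dg quotient}

Fix an upward closed set $U$. Let $I$ be the set of objects whose sorted form lies in $U$, and put $e=\sum_{\mu\in I}1_\mu$. Then $J_U=AeA$. Let $A^{\mathrm{dg}}_U$ be the dg algebra obtained from $A$ by freely adjoining, for each $\mu\in I$, an endomorphism $\epsilon_\mu$ of $\mu$ of homological degree one with $d\epsilon_\mu=1_\mu$.

\begin{theorem}\label{thm:derived}
The map $A_U^{\mathrm{dg}}\to A/J_U$ is a quasi-isomorphism, and the restriction functor $D(A/J_U)\to D(A)$ is fully faithful. For $U=U_0$, the quotient $A/J_U$ is $\Smu$.
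\end{theorem}

\begin{proof}
All Hom-spaces are free over $\kk$. So the words containing at least one $\epsilon$ form a shifted bar complex for $Ae\otimes^{\mathbf L}_{eAe}eA$, and $A_U^{\mathrm{dg}}$ is the cone of the multiplication map $Ae\otimes^{\mathbf L}_{eAe}eA\to A$; see \cite[\S3]{Dri04}.

By Lemma~\ref{lem:res}(2), the right module $J_U$ has a resolution $Q_\bullet$ by summands of finite sums of copies of $eA$. Then $Q_\bullet e$ is a projective resolution of $J_Ue=Ae$ over $eAe$, and $Q_\bullet e\otimes_{eAe}eA=Q_\bullet$. Hence multiplication identifies $Ae\otimes^{\mathbf L}_{eAe}eA$ with $J_U$. This proves the first claim.

We also have $Q_\bullet\otimes_AA/J_U=0$, and therefore $A/J_U\otimes_A^{\mathbf L}A/J_U\cong A/J_U$. This condition is equivalent to full faithfulness \cite[\S4]{GL91}. The last claim is Theorem~\ref{thm:G}.
\end{proof}

\begin{rem}\label{rem:fail}
The theorem does not hold for arbitrary sets of objects. Let $\kk$ be a field, $m=1$, $\ell=2$ and $u_1=u_2$, and name the three objects by their colours. Killing the objects $0$ and $2$ leaves the algebra $\kk$. Its simple module $L$ has the resolution
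\[
0\to P(1)\to P(0)\oplus P(2)\to P(1)\to L\to0,
\]
whose maps are traverses up to sign. So $\Ext_A^2(L,L)\neq0$. Full faithfulness also fails for the cyclotomic quotient of the affine $q$-web category, which for $m=1$ is the map $\kk[X^{\pm1}]\to\kk[X^{\pm1}]/(f_0)$.
\end{rem}

\subsection{An explicit resolution}

Let $\ell\ge1$. Let $\omega$ be the object with $m$ blocks of size one and colour $\ell$. Since $m_\omega=1$, each $P(\nu)$ is a submodule of $P(\omega)$. Left multiplication by $\cH$ gives module endomorphisms of $P(\omega)$. We describe these modules for $\cA$ by tensors.

Fix an object $\mu$ whose blocks have colours $d_1,\dots,d_r$. Let $W$ be the free $\kk$-module on the \emph{letters} $(c,j)$, for $1\le j\le r$ and integers $c\le d_j$, ordered lexicographically. Let $W_c$ be the span of the letters whose first coordinate is at most $c$. A word has \emph{weight} $\mu$ if it has $\mu_j$ letters with second coordinate $j$, for each $j$. The generator $T_p$ acts on the factors $p$ and $p+1$ of $W^{\otimes m}$ by
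\begin{equation}\label{eq:R}
y\otimes y'\longmapsto
\begin{cases}
y'\otimes y&\text{if }y<y',\\
t\,y\otimes y'&\text{if }y=y',\\
t\,y'\otimes y+(t-1)\,y\otimes y'&\text{if }y>y'.
\end{cases}
\end{equation}
The invariants $\Gamma^nW_c=\Inv_{(n)}W_c^{\otimes n}$ are the ordinary symmetric tensors. For a sequence $\nu$ of blocks with colours $c_1,c_2,\dots$, in any order, put
\[
\Gamma(\nu)=\Gamma^{\nu_1}W_{c_1}\otimes\Gamma^{\nu_2}W_{c_2}\otimes\cdots .
\]

\begin{lemma}\label{lem:tensor}
There is an $\cH$-linear isomorphism from $Hm_\mu$ to the weight $\mu$ part of $W^{\otimes m}$. For every object $\nu$, it takes $m_\nu H\cap Hm_\mu$ to the weight $\mu$ part of $\Gamma(\nu)$.
\end{lemma}

\begin{proof}
Apply the right-handed forms of Lemmas~\ref{lem:Pi} and \ref{lem:mackey} to \eqref{eq:fine}. This gives
\[
Hm_\mu=\bigoplus_\beta\cH\,x_\beta\,\pi_\beta\,h_\beta^* .
\]
Here $\beta$ runs over the multisets of letters of weight $\mu$, regarded as matrices. The element $x_\beta$ is formed from the stabilizer of the sorted word of $\beta$, and $\pi_\beta$ from its sequence of first coordinates. The summand for $\beta$ is isomorphic to $\cH x_\beta$. Send its basis element $T_wx_\beta\pi_\beta h_\beta^*$, where $w$ is a shortest coset representative, to $w$ applied to the sorted word. This map is $\cH$-linear for \eqref{eq:R}.

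The basis element belonging to a word lies in $\Pi_\bc\cH$, where $\bc$ is the sequence of first coordinates of the word. By Lemma~\ref{lem:Pi}, the intersection with $\pi_\nu H$ is thus spanned by the words with $\bc\le\bc(\nu)$. Now take $\Inv_\nu$.
\end{proof}

\begin{theorem}\label{thm:bar}
Suppose that $\nu^{(0)}=\emptyset$. The projective $\Smu$-module $P(\nu)/P(\nu)J$ has a resolution over $A$ of the form
\[
0\to Q_m\to\dots\to Q_1\to P(\nu),
\]
which is a tensor product of bar complexes. Each $Q_k$ is a finite sum of modules $P(\kappa)$ in which $\kappa$ has exactly $k$ blocks of colour $0$. The projective dimension of $P(\nu)/P(\nu)J$ over $A$ is exactly $m$.
\end{theorem}

\begin{proof}
We construct the resolution for $\cA$; the case of $\hA$ follows by localization. By \eqref{eq:R}, we have $T_1(W_c\otimes W_{c'})=W_{c'}\otimes W_c$ for $c\le c'$. Let $\kappa$ be a sequence of blocks with colours in any order. Let $\kappa^\uparrow$ be the object obtained by sorting it stably by colour, and let $w$ be the block permutation from $\kappa^\uparrow$ to $\kappa$. Then $T_w\Gamma(\kappa^\uparrow)=\Gamma(\kappa)$. So $T_wP(\kappa^\uparrow)$ is a projective submodule of $P(\omega)$, and its value at each $\mu$ is the weight $\mu$ part of $\Gamma(\kappa)$.

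Merges make $\Gamma W_c=\bigoplus_n\Gamma^nW_c$ an associative algebra. For $c\ge1$, let $V$ be the span of the letters of $W_c$ that are not in $W_0$. All letters of $W_0$ are smaller than all letters of $V$. By \eqref{eq:R}, the product of an orbit sum in $\Gamma W_0$ and an orbit sum in $\Gamma V$ is therefore the orbit sum of their union. Hence $\Gamma W_c=\Gamma W_0\otimes\Gamma V$ is a free left $\Gamma W_0$-module.

The part of degree $n$ of its reduced bar complex has $k$th term
\[
\bigoplus_{\substack{n_1,\dots,n_k\ge1,\ n'\ge0\\ n_1+\dots+n_k+n'=n}}\Gamma^{n_1}W_0\otimes\dots\otimes\Gamma^{n_k}W_0\otimes\Gamma^{n'}W_c .
\]
The differential is the alternating sum of the merges of adjacent factors. This complex has length $n$. By freeness, its only homology is the free $\kk$-module $\Gamma^nV$ in degree zero.

Take the tensor product of these complexes over the blocks of $\nu$. Its terms are sums of spaces $\Gamma(\kappa)$, and its differentials are left multiplications by elements of $\cH$ that do not depend on $\mu$. So it defines a complex of projective $A$-modules of the stated form. By the K\"unneth formula, this complex has no homology in positive degrees.

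The image of $Q_1$ lies in $P(\nu)J$. If $\mu^{(0)}\neq\emptyset$, every word of weight $\mu$ contains a letter of $W_0$, so the cokernel vanishes at $\mu$. Hence the image of $Q_1$ equals $P(\nu)J$.

For the lower bound, evaluate any projective resolution at $\omega$. Each $m_\kappa H\cong x_\kappa H$ is free over the central subring $Z=\Pol^{\mathfrak S_m}$. So we obtain a projective resolution of $M^\nu$ over $Z$, or over $Z[\delta^{-1}]$ in the case of $\hA$. The $\kk$-module $M^\nu$ is nonzero and free of finite rank, so the resolution stays exact over a residue field of $\kk$. A nonzero finite dimensional module over a polynomial ring in $m$ variables, or over a localization of it, has projective dimension $m$.
\end{proof}

\subsection{Some consequences}

\begin{corollary}\label{cor:sod}
Let $\ell\ge0$, and let $\la$ run over $\Par^{1+\ell}(m)$.
\begin{enumerate}
\item The category $\Perf(A)$ has a semiorthogonal decomposition with components $\Perf(R_\la)$. Consequently $K_*(A)\cong\bigoplus_\la K_*(R_\la)$ and $HH_*(A)\cong\bigoplus_\la\Omega^*_{R_\la/\kk}$.
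\item The bimodule $A$ has a finite resolution by finitely generated projective bimodules. Hence $A$ has finite global dimension if $\kk$ does.
\item If $\kk$ is a field, the simple $A$-modules are indexed by the pairs consisting of $\la$ and a maximal ideal of $R_\la$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Lemma~\ref{lem:res}(1) the modules $\Delta(\la)$ are perfect, and by \eqref{eq:layer} they generate $\Perf(A)$. By \eqref{eq:tri}, the value of $\Delta(\kappa)$ at a multipartition $\la$ is zero unless $\kappa\unrhd\la$. Lemma~\ref{lem:res}(1) then shows that $\mathbf R\!\Hom(\Delta(\la),\Delta(\kappa))$ vanishes unless $\kappa\unrhd\la$, and equals $R_\la$ for $\kappa=\la$. This is the required decomposition.

Both $K$-theory and Hochschild homology are additive in semiorthogonal decompositions \cite{Tab05}. Since $R_\la$ is a localized polynomial ring, $HH_*(R_\la)=\Omega^*_{R_\la/\kk}$.

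(2) Insert the Koszul resolution of $R_\la$ over $R_\la\otimes R_\la$ into \eqref{eq:layer}. Since $\Delta'(\la)$ and $\Delta(\la)$ are free over $R_\la$, this resolves the layer by finitely many copies of $\Delta'(\la)\otimes_\kk\Delta(\la)$. That bimodule is perfect, by Lemma~\ref{lem:res}(1) and its image under $*$.

(3) By \cite[\S3]{KX12}, the simple modules of an affine cellular algebra are indexed by the cells together with those maximal ideals of the cell algebra at which the cell form is nonzero. By \eqref{eq:tri}, the form of the cell $\la$ takes the value $1$ on $(\sT^\la,\sT^\la)$.
\end{proof}

\end{document}
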